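\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nob}{\pi_{\mathrm{NOB}}}

\title{The exchange rate between queuing delay\\ and future information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs reach a server of rate $1-p$ at rate $\lambda\in(1-p,1)$. A controller who sees $w$ time units ahead may delete them at a long-run rate of at most $p$. Spencer, Sudan and Xu proved that a window of order $\log\frac1{1-\lambda}$ keeps the average queue length bounded as $\lambda\to1$, and Xu proved that this order is necessary.

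We find the heavy-traffic optimum for \emph{every} window. It is asymptotic to $\frac{1-p}{p}+\E(L-X(w))^+$, with a bounded additive error, where $L=\log_{\lambda/(1-p)}\frac1{1-\lambda}$ and $X(w)$ is the net input over the window. This gives the sharp constant in the required lookahead, the shape of the transition, and a necessary and sufficient condition for reaching the offline limit. The formula extends to Markov-modulated inputs. Outside heavy traffic, we solve exactly the variant in which waiting jobs can be deleted, and show that its value is within $\mathcal O(p\log\frac1p)$ of the original optimum as $p\to0$, uniformly in $\lambda$ and $w$.
\end{abstract}

\section{Introduction}

\subsection{Reserve, or foresight}
An overloaded server that must almost never idle needs protection against a lull in arrivals. One form of protection is a \emph{reserve} of waiting jobs, which causes delay. Another is \emph{foresight}: a job that is known to be coming can stand in for a job that is already waiting. \emph{How many waiting jobs does one unit of foresight replace, and when does the reserve become unnecessary?} We answer both questions for the admissions control model of Spencer, Sudan and Xu \cite{SSX}.

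\subsection{Overview of main contributions}

\subsubsection{Summary of the problem}
Jobs and service tokens form Poisson streams of rates $\lambda$ and $1-p$. Each job is admitted or deleted when it arrives, and the deletion rate may not exceed $p$. The decision at time $t$ may use both streams up to time $t+w$. Let $C^*_w$ be the least achievable average queue length, also called the delay, and put
\[
L=\log_{\lambda/(1-p)}\frac1{1-\lambda}=\log_{1/(1-p)}\frac1{1-\lambda}+o(1)\qquad\text{as }\lambda\to1 .
\]
By \cite{SSX}, $C_0^*\sim L$, while $C^*_w\to(1-p)/p$ if $w$ is a large enough multiple of $L$. The latter effect is called \emph{delay collapse}. By \cite{Xu}, $C^*_w=\Theta(L)$ if $w$ is a small enough multiple of $L$. These results leave open the critical multiple and the delay between the two ranges.

\subsubsection{Overview of main results}
Let $X(w)$ be the number of jobs minus the number of tokens in an interval of length $w$. We prove that, however $w$ depends on $\lambda$,
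\[
C^*_w\sim\frac{1-p}{p}+\E\bigl(L-X(w)\bigr)^+\qquad\text{as }\lambda\to1,
\]
and that the two sides differ by $\mathcal O(1)$. Thus each unit of lookahead removes $p$ jobs from the queue, until $w$ is close to $L/p$. Delay collapse takes place at
\begin{equation}\label{eq:wc}
w_c=\frac1p\left(L+\sqrt{\frac{2-p}{p}\,L\,(\log L-2\log\log L)}\right),
\end{equation}
within a range of width $\sqrt{L/\log L}$, and we compute the limiting delay throughout that range. The optimum is attained asymptotically by a threshold on the queue length projected to the end of the window. The policy of \cite{SSX} needs a window more than four times as long.

We also give an explicit approximation for all values of $(p,\lambda,w)$, and we extend the heavy-traffic formula beyond Poisson inputs, a direction proposed in \cite[Section 8]{SSX}.

\subsection{Related work}
The model, the no-job-left-behind policy $\nob$ and its description by a stack come from \cite{SSX}. Xu \cite{Xu} settled the conjecture of that paper, and read the outcome as a conservation law between delay and information, valid up to constant factors; see also the survey \cite{WX}. Our lower bound shares his idea of charging deletions for the idling that they later cause. Xu and Chan \cite{XC} study proactive diversion with noisy forecasts, and Bray \cite{Bray} studies the order of the lookahead needed in a loss network.

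Our exact results use two further ideas. Hassin \cite{Has} observed that in Naor's model \cite{Naor}, preemptive last-in-first-out service makes each job's own stopping problem agree with the social one. We carry this over to policies with lookahead. Ata and Peng \cite{AP} proved the pathwise optimality of a lookahead rule when each diversion has a fixed price. The optimality of $\nob^{\bar w}$ in Theorem~\ref{th:exact}(3) is a rate-constrained form of their result; the new case in that theorem is the case of shorter windows.

Trade-offs between stock and advance notice, including linear ones, are familiar in inventory theory \cite{BS,HZ,Lib}. Those models have different dynamics and constraints.

\subsection{Organization of the paper}
Section~\ref{s:model} fixes the model, and Section~\ref{s:results} states the theorems. Section~\ref{s:interp} looks at the problem from the side of a single job. The proofs occupy Sections~\ref{s:heavy}--\ref{s:exact} and the Appendix. Section~\ref{s:end} says what remains open.

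\section{Model and setup}\label{s:model}

\subsection{Notation}
We write
\[
\mu=1-p,\quad \eps=1-\lambda,\quad d=\lambda-\mu=p-\eps,\quad \rho=\mu/\lambda,\quad \theta=\log(1/\rho),
\]
so that $e^{-\theta L}=\eps$. Processes are right-continuous, with $f(s,t]=f(t)-f(s)$ and $f[s,t]=f(t)-f(s-)$. The letters $\kappa$ (large) and $\gamma$ (small) denote positive constants that depend only on $p$ and may change from line to line. Finally, $N$ is a standard normal variable.

\subsection{System dynamics}
The arrival process $A$ and the token process $S$ are independent Poisson processes of rates $\lambda$ and $\mu$, defined on all of $\mathbb R$ and vanishing at $0$. Their jumps are called \emph{events}. Let $X=A-S$. We denote the positive event times by $t_1<t_2<\cdots$ and the positive arrival times by $a_1<a_2<\cdots$.

The queue starts empty at time $0$. A token removes a job if one is present, and is \emph{wasted} otherwise. If $D$ counts deletions and $I$ counts wasted tokens, the queue length is
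\begin{equation}\label{eq:flow}
Q(t)=X(t)-D(t)+I(t).
\end{equation}
We describe the future by
\[
\Delta(t)=X(t,t+w],\qquad R_y(t)=\sup_{0\le s\le y}\bigl(-X(t,t+s]\bigr),\qquad R(t)=R_\infty(t).
\]
Thus $R_y(t)$ is the least queue length at $t$ with which waste in $(t,t+y]$ can be avoided. After a finite time, $R$ is the queue length under the offline policy $\nob$ of \cite{SSX}. Note that
\begin{equation}\label{eq:split}
R(t)=\max\bigl\{R_y(t),\ R(t+y)-X(t,t+y]\bigr\}.
\end{equation}

\subsection{Deletion policies}
Let $(\F_t)$ be the usual filtration generated by the input and an independent random seed.\footnote{In \cite{SSX} the controller formally sees only the queue length without deletions. Our lower bounds allow the larger filtration, and our policies need only that queue length and the seed.}

\begin{defn}[Policies]
A \emph{$w$-lookahead policy} deletes jobs at their arrival times, in such a way that $D(t)$ is $\F_{t+w}$-measurable for all $t$. A \emph{relaxed} policy has the same information, but may also delete waiting jobs at any time, after any event at that time has been processed. A policy is \emph{feasible} if $\limsup_{T\to\infty}D(T)/T\le p$ a.s. The feasible policies of the two kinds form the classes $\Pi_w\subset\widetilde\Pi_w$.
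\end{defn}

\subsection{Performance measure}
The formal criterion of \cite{SSX} averages the queue length over events. For a policy that anticipates the input, this need not equal the average over time, so we treat both:
\[
C(\pi)=\E\limsup_{n\to\infty}\frac1n\sum_{i=1}^nQ(t_i),\qquad
\bar C(\pi)=\E\limsup_{T\to\infty}\frac1T\int_0^TQ(t)\dd t .
\]
Their infima over $\Pi_w$ are $C^*_w$ and $\bar C^*_w$. Both are nonincreasing in $w$.

\section{Summary of main results}\label{s:results}

\subsection{Optimal delay for an arbitrary window}

\begin{defn}[Projected threshold policy]
For $K\in\mathbb Z_+$, the policy $\pi^{w,K}$ deletes a job arriving at time $t$ if and only if
\[
Q(t-)\ge\max\{R_w(t),\ K-\Delta(t)\}.
\]
\end{defn}

In words, a job is deleted if the queue, without it and with no further deletions, would waste no token in the window and would end the window with at least $K$ jobs. For $w=0$ this is the usual threshold policy.

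\begin{teo}[Optimal delay]\label{th:main}
Fix $p\in(0,1)$, let $w=w(\lambda)\in[0,\infty)$ be arbitrary, and put
\[
F=\frac{1-p}{p}+\E\bigl(L-X(w)\bigr)^+ .
\]
The following hold as $\lambda\to1$, and they also hold with $\bar C$ in place of $C$.
\begin{enumerate}
\item[(1)] $C^*_w=F+\mathcal O(1)$, uniformly in $w$. The error is $o(1)$ if $(pw-L)/\sqrt L\to\infty$.
\item[(2)] $C^*_w\sim F$.
\item[(3)] The policy $\pi^{w,\lceil L\rceil}$ is feasible, and its delay also satisfies (1) and (2).
\end{enumerate}
\end{teo}
\begin{proof}See Section~\ref{s:heavy}.\end{proof}

\subsection{The transition to delay collapse}

\begin{teo}[Sharp transition]\label{th:phase}
Fix $p\in(0,1)$, let $s_p=\sqrt{(2-p)/p}$, and let $w_c$ be as in \eqref{eq:wc}. The following hold as $\lambda\to1$, for $C^*_w$ and for $\bar C^*_w$.
\begin{enumerate}
\item[(1)] If $\limsup pw/L<1$, then $C^*_w=L-pw+\mathcal O(1)$.
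\item[(2)] If $(pw-L)/(s_p\sqrt L)\to x\in\mathbb R$, then $C^*_w\sim s_p\sqrt L\;\E(N-x)^+$.
\item[(3)] If $(p/s_p)(w-w_c)\sqrt{(\log L)/L}\to y\in[-\infty,\infty]$, then
\[
C^*_w\to\frac{1-p}{p}+\frac{s_p}{\sqrt{2\pi}}\,e^{-y}.
\]
\end{enumerate}
In particular, $C^*_w\to(1-p)/p$ if and only if $(w-w_c)\sqrt{(\log L)/L}\to\infty$.
\end{teo}
\begin{proof}See Section~\ref{s:phase}.\end{proof}

\subsection{Optimal delay outside heavy traffic}
If $\lambda\le p$, every job can be deleted, so assume $\max\{p,1-p\}<\lambda<1$. For integers $z\ge1$ and $k\ge0$, let
\[
m_w(z)=\frac zw\,\pr(X(w)=z),\qquad h_k(z)=\min\Bigl\{1,\frac{1-\rho^z}{1-\rho^{k+1}}\Bigr\},
\]
with $m_0(z)=\lambda\ind(z=1)$, and define
\[
r_k(w)=\sum_{z\ge1}m_w(z)h_k(z),\qquad
q_k(w)=\frac1d\Bigl(\sum_{z\ge1}m_w(z)h_k(z)\max\{z,k+1\}-\lambda\Bigr)-w\,r_k(w).
\]
By Lemma~\ref{l:rules} below, there is a unique $\bar w$ with $r_0(\bar w)=p$. For $w\ge\bar w$, put $V(w)=q_0(\bar w)$. For $w<\bar w$, the same lemma gives an integer $K\ge0$ and $\xi\in(0,1]$ with
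\begin{equation}\label{eq:mix}
(1-\xi)\,r_K(w)+\xi\,r_{K+1}(w)=p,
\end{equation}
and we put $V(w)=(1-\xi)\,q_K(w)+\xi\,q_{K+1}(w)$.

\begin{teo}[All parameter values]\label{th:exact}
Let $\max\{p,1-p\}<\lambda<1$ and $w\in[0,\infty]$.
\begin{enumerate}
\item[(1)] The minimum of $\bar C$ over the relaxed class $\widetilde\Pi_w$ is $V(w)$.
\item[(2)] In the original problem,
\[
V(w)\le\bar C^*_w\le V(w)+124\,\frac{p\log(e/p)}{1-p}.
\]
\item[(3)] $\bar C^*_w=\bar C^*_\infty$ if and only if $w\ge\bar w$. In that case $\bar C^*_w=V(w)$, and the policy $\nob^{\bar w}$ of \cite{SSX}, recalled in Section~\ref{s:stack}, is optimal.
\end{enumerate}
\end{teo}
\begin{proof}See Section~\ref{s:exact}.\end{proof}

\begin{remark}[The window needed by $\nob^w$]\label{r:nob}
The deletion rate of $\nob^w$ is $r_0(w)=d+\E X(w)^-/w$, so this policy is feasible exactly when $w\ge\bar w$. By Cram\'er's theorem, $\E X(w)^-$ decays at the exponential rate $(\sqrt\lambda-\sqrt\mu)^2$. Hence
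\[
\bar w\sim\frac{\log(1/\eps)}{(1-\sqrt{1-p})^2},\qquad\text{whereas}\qquad
w_c\sim\frac{\log(1/\eps)}{p\log\frac1{1-p}} .
\]
With $s=\sqrt{1-p}$, the ratio tends to $2\frac{1+s}{1-s}\log\frac1s>4$.
\end{remark}

\subsection{Markov-modulated inputs}
A \emph{Markovian arrival process} counts the marked transitions, self-transitions included, of a finite irreducible continuous-time Markov chain, called its phase \cite[Chapter XI]{Asm}. Examples are Markov-modulated Poisson processes and phase-type renewal processes.

\begin{teo}[Non-Poisson inputs]\label{th:map}
Fix independent stationary Markovian arrival processes $A_1$ and $S$, of rates $1$ and $1-p$, and let $A(t)=A_1(\lambda t)$. Let $\theta$ be the positive root of $\lim_{t\to\infty}t^{-1}\log\E e^{-\theta X(t)}=0$, and let $L=\theta^{-1}\log(1/\eps)$. Then Theorem~\ref{th:main} holds for $\bar C$, with $\E R(0)$ in place of $(1-p)/p$, and with $\lceil L\rceil$ increased by a constant in (3). This is true whether or not the phases are included in $\F_t$.
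\end{teo}
\begin{proof}See Appendix~\ref{a:map}.\end{proof}

\section{Interpretations: the view from a single job}\label{s:interp}

\subsection{The stack}\label{s:stack}
As in \cite{SSX}, let the \emph{stack} be the queue that admits every job and always serves the newest one. The depth of job $j$ in the stack at time $a_j+t$ is
\[
Z_j(t)=1+X(a_j,a_j+t],\qquad\text{until}\quad\tau_j=\inf\{t:Z_j(t)=0\}.
\]
We have $\pr(\tau_j=\infty)=1-\rho$. The policy $\nob^w$ deletes job $j$ on arrival if and only if $\tau_j>w$. In fact, the stack can describe any policy.

\begin{lem}\label{l:stack}
Under any relaxed policy, the jobs can be labeled so that the following holds. There are $\sigma_j\in[0,\infty]$, with $a_j+\sigma_j+w$ a stopping time, such that job $j$ spends time $\sigma_j\wedge\tau_j$ in the queue and is deleted if and only if $\sigma_j<\tau_j$.
\end{lem}
\begin{proof}
Labels affect neither $Q$ nor $D$. So let each arrival join the queue, each token remove the newest job, and each deletion remove the oldest. By induction over these operations, the queue consists of the top $Q(t)$ jobs of the stack. Hence a job that is not deleted leaves at $a_j+\tau_j$. Let $a_j+\sigma_j$ be the time at which job $j$ is deleted, with $\sigma_j=\infty$ if it never is. The event $\{a_j+\sigma_j\le t\}$ is determined by $X$ and $D$ on $[0,t]$, so it lies in $\F_{t+w}$.
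\end{proof}

\subsection{Deletion as a test}
The following heuristic explains the constants and is not used in the proofs. Given $\tau_j<\infty$, the walk $Z_j$ moves with the rates $\lambda$ and $\mu$ interchanged \cite[Lemma 5]{SSX}. Deciding whether to delete job $j$ is therefore a test between two drifts, and the window supplies $w$ units of observation for free. Deleting a job with $\tau_j<\infty$ must have probability $\mathcal O(\eps)$, whereas keeping a job slightly too long is cheap. The exponent of such a one-sided test is the relative entropy rate $d\theta$, which gives $w\approx L/p$. The policy $\nob^w$ puts its boundary midway between the two drifts, and so obtains only the Chernoff exponent of Remark~\ref{r:nob}.

\section{Optimal delay in heavy traffic}\label{s:heavy}

We compare the queue with the stationary process
\[
Q^\star(t)=\max\{R(t),\ L-\Delta(t)\}.
\]
We show that $\pi^{w,\lceil L\rceil}$ stays little above $Q^\star$ on average, and that no feasible policy stays much below it. Throughout, $\lambda$ is close to $1$, and errors are measured by
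\[
\alpha=\pr\bigl(X(w)<L+\sqrt L\bigr)+1/L .
\]

\subsection{Preliminaries}

\begin{lem}[Input estimates]\label{l:input}
We have $\gamma\le\theta\le\kappa$. For every finite stopping time $T$, $k\in\mathbb Z_+$ and $t\ge0$:
\begin{enumerate}
\item[(1)] $\gamma e^{-\theta k}\le\pr(R(T)\ge k\mid\F_T)\le\kappa e^{-\theta k}$;
\item[(2)] $\E(e^{-\theta X(T,T+t]/2}\mid\F_T)\le\kappa e^{-\gamma t}$;
\item[(3)] $\operatorname{Var}X(t)\le\kappa t$, and $(X(t)-\E X(t))/\sqrt t$ has a nondegenerate normal limit as $t\to\infty$ and $\lambda\to1$.
\end{enumerate}
\end{lem}
\begin{proof}
By the strong Markov property, the probability in (1) is $\rho^k$, and the expectation in (2) is $\exp(-(\sqrt\lambda-\sqrt\mu)^2t)$. Also $\operatorname{Var}X(t)=(\lambda+\mu)t$, and the central limit theorem applies to $A$ and $S$.
\end{proof}

The next lemma compares the net input at the far end of the window with the opportunities to delete at the near end. It holds for all $p$ and all $\lambda\in(1-p,1)$.

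\begin{lem}\label{l:H}
There are nonnegative stationary functionals $H_1,H_2,H_3$ of the input, with $\pr(H_i(t)>x)\le e^{-\mu x/8}$ for $x\ge0$, whose sum $H$ satisfies
\[
X(s+w,u+w]-A(s,t]\le H(t)-\frac\mu4(t-s)\qquad\text{for all }s\le u\le t .
\]
\end{lem}
\begin{proof}See Appendix~\ref{a:H}.\end{proof}

To handle both criteria at once, let $\langle f\rangle_T$ denote either
\[
\frac1T\int_0^Tf(t)\dd t\qquad\text{or}\qquad\frac1{(\lambda+\mu)T}\sum_{t_n\le T}f(t_n).
\]
The corresponding delay is $\E\limsup_T\langle Q\rangle_T$. The variable $Q^\star(t)$ depends only on the input after $t$, and a Poisson input starts afresh at each event. So in both cases the ergodic theorem gives
\begin{equation}\label{eq:erg}
\langle Q^\star\rangle_T\to\E Q^\star(0)\qquad\text{a.s.}
\end{equation}

\begin{lem}\label{l:clock}
There are random variables $\Gamma_T\ge0$, with $\E\Gamma_T\le\kappa$ and $\limsup_T\Gamma_T\le\kappa$ a.s., such that
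\[
\langle f\rangle_T\le\Gamma_T^{2/3}\Bigl(\frac1T\int_0^{T+1}f(t)^3\dd t\Bigr)^{1/3}
\]
for every step process $f\ge0$ that can jump at $t$ only if an event occurs at $t$ or at $t+w$.
\end{lem}
\begin{proof}See Appendix~\ref{a:clock}.\end{proof}

Under any $w$-lookahead policy, Lemma~\ref{l:clock} applies to $(Q-Q^\star)^+$ and $(Q^\star-Q)^+$.

Call a deletion at time $t$ a \emph{mistake} if $R(t)>Q(t)$, and let $M(T)$ count the mistakes up to $T$. The quantity $I(t)+(R(t)-Q(t))^+$ is the total number of tokens ever wasted if nothing is deleted after $t$. It rises by one at each mistake and is otherwise constant. Hence
\begin{equation}\label{eq:mistake}
M(T)=I(T)+\bigl(R(T)-Q(T)\bigr)^+-R(0).
\end{equation}

\subsection{Performance of the projected threshold policy}

\begin{prop}\label{p:upper}
For $K=\lceil L\rceil$, the policy $\pi^{w,K}$ is feasible, and its delay is at most $\E Q^\star(0)+\kappa\alpha^{1/6}$.
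\end{prop}
\begin{proof}
At a mistake at time $t$ we have $R(t)>Q(t)\ge R_w(t)$. By \eqref{eq:split},
\[
R(t+w)=R(t)+\Delta(t)>Q(t)+\Delta(t)\ge K .
\]
By the ergodic theorem, the arrivals with $R(a_j+w)>K$ have almost sure rate
\begin{equation}\label{eq:rate}
\lambda\rho^{K+1}\le\eps .
\end{equation}
Equations \eqref{eq:flow} and \eqref{eq:mistake} give $D(T)\le X(T)+M(T)+R(0)$. So the deletion rate is at most $d+\eps=p$.

Now suppose that $Q(t)>0$, and let $s\le t$ be the time of the last admission. Then
\[
Q(t)=Q(s)-S(s,t],\qquad Q(s)\le\max\{R_w(s),\ K-\Delta(s)\}.
\]
We have $R_w(s)-S(s,t]\le R(t)$. By Lemma~\ref{l:H},
\[
K-\Delta(s)-S(s,t]=K-\Delta(t)+X(s+w,t+w]-A(s,t]\le K-\Delta(t)+H(t).
\]
Put $B=H+K-L\ge0$. We have shown that $Q\le\max\{R,\ L-\Delta+B\}$, and therefore
\[
(Q-Q^\star)^+\le B\,\ind(\Delta<L+B).
\]
The right side is stationary and ergodic. We have $\E B^6\le\kappa$, and
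\[
\pr(\Delta<L+B)\le\pr(\Delta<L+\sqrt L)+\pr(B>\sqrt L)\le\kappa\alpha .
\]
By the Cauchy--Schwarz inequality, its third moment is at most $\kappa\alpha^{1/2}$. Lemma~\ref{l:clock} and \eqref{eq:erg} finish the proof.
\end{proof}

\subsection{A matching lower bound}

\begin{prop}\label{p:lower}
Every policy in $\Pi_w$ has delay at least $\E Q^\star(0)-\kappa\alpha^{1/6}$.
\end{prop}
\begin{proof}
We may assume that the delay is finite. Write $\mathcal A(f)=\limsup_TT^{-1}\E\int_0^Tf\dd t$.

\emph{Step 1: waste and mistakes are rare.} We have $Q(T)/T\to0$ a.s. Indeed, suppose that $Q(T)\ge\eta T$ for some $\eta>0$ and arbitrarily large $T$. By the strong law for $S$, for such large $T$ we have $Q\ge\eta T/2$ on $[T,T+\eta T/2]$. Then the averages $\langle Q\rangle_T$ are unbounded.

Now \eqref{eq:flow} gives $\limsup I(T)/T\le p-d=\eps$ a.s. The variables $I(T)/T\le S(T)/T$, $T\ge1$, are uniformly integrable. With \eqref{eq:mistake}, we obtain
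\begin{equation}\label{eq:rare}
\limsup_T\E I(T)/T\le\eps,\qquad\limsup_T\E M(T)/T\le\eps .
\end{equation}

\emph{Step 2: $Q$ is rarely below $R$.} If $R(t)>Q(t)$, then $R_y(t)>Q(t)$ or $R(t)>R_y(t)$. In the first case $I(t,t+y]\ge1$. In the second, $R(t+y)>X(t,t+y]$ by \eqref{eq:split}. By Lemma~\ref{l:input}, this has probability at most
\[
\E\min\{1,\kappa e^{-\theta X(t,t+y]}\}\le\kappa\,\E e^{-\theta X(t,t+y]/2}\le\kappa e^{-\gamma y}.
\]
Since $\int_0^TI(t,t+y]\dd t\le yI(T+y)$, the choice $y=\eps^{-1/2}$ gives
\begin{equation}\label{eq:belowR}
\mathcal A\bigl(\ind(R>Q)\bigr)\le\eps y+\kappa e^{-\gamma y}\le\kappa\sqrt\eps\le\kappa\alpha .
\end{equation}

\emph{Step 3: the projected queue is rarely far below $L$.} Let
\[
Y(t)=\max\{Q(t),R_w(t)\}+\Delta(t)\ge0 .
\]
This is the queue length at $t+w$ if nothing is deleted after $t$, and it is $\F_{t+w}$-measurable. If there is no deletion in $(s,t]$, then $Y(s)$ and $Y(t)$ are values of the same uncontrolled queue, so
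\begin{equation}\label{eq:Y}
Y(t)\ge Y(s)+X(s+w,t+w].
\end{equation}

Let $\chi_j$ indicate a deletion at $a_j$, and put $W_j=\chi_je^{\theta(L-Y(a_j))/2}$. Both are $\F_{a_j+w}$-measurable. By \eqref{eq:split}, a deletion at $a_j$ is a mistake whenever $R(a_j+w)>Y(a_j)$. Since $e^{-\theta L}=\eps$, Lemma~\ref{l:input}(1) gives
\[
\E M(T)\ge\gamma\,\eps\,\E\sum_{j\ge1:\,a_j\le T}W_j^2 .
\]
Using $W_j\le1+W_j^2$ and \eqref{eq:rare}, we get
\begin{equation}\label{eq:W}
\limsup_T\frac1T\,\E\sum_{j\ge1:\,a_j\le T}W_j\le\kappa .
\end{equation}
Set $a_0=0$ and $W_0=e^{\theta L/2}$. Apply \eqref{eq:Y} with $s$ the last deletion time up to $t$, or with $s=0$ if there is none. This yields
\[
e^{\theta(L-Y(t))/2}\le\sum_{j\ge0:\,a_j\le t}W_j\,e^{-\theta X(a_j+w,t+w]/2}.
\]
By Lemma~\ref{l:input}(2), the integral of the last exponential over $t\ge a_j$ has conditional mean at most $\kappa$ given $\F_{a_j+w}$. Hence \eqref{eq:W} implies $\mathcal A(e^{\theta(L-Y)/2})\le\kappa$, and so
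\begin{equation}\label{eq:belowL}
\mathcal A\bigl(((L-Y)^+)^6\bigr)\le\kappa .
\end{equation}

\emph{Step 4: conclusion.} We have $L-\Delta-Q=L-Y+(R_w-Q)^+$, and this can be positive only if $\Delta<L$. Therefore
\[
f:=(Q^\star-Q)^+\le R\,\ind(R>Q)+(L-Y)^+\,\ind(\Delta<L).
\]
By \eqref{eq:belowR}, \eqref{eq:belowL}, the bound $\E R^6\le\kappa$ and the Cauchy--Schwarz inequality, $\mathcal A(f^3)\le\kappa\alpha^{1/2}$. Lemma~\ref{l:clock} and H\"older's inequality give $\limsup_T\E\langle f\rangle_T\le\kappa\alpha^{1/6}$. Finally, by \eqref{eq:erg} and Fatou's lemma,
\[
\E\limsup_T\langle Q\rangle_T\ge\E Q^\star(0)-\E\liminf_T\langle f\rangle_T\ge\E Q^\star(0)-\kappa\alpha^{1/6}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Put $g=\E(L-X(w))^+$. Since $R\ge0$,
\[
0\le\E R(0)+g-\E Q^\star(0)=\E\min\{R(0),(L-X(w))^+\}\le\kappa\,\pr(X(w)<L)^{1/2}.
\]
Also $\E R(0)=\mu/d\to(1-p)/p$. By Propositions~\ref{p:upper} and~\ref{p:lower}, both the optimal delay and the delay of $\pi^{w,\lceil L\rceil}$ equal
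\[
F+\mathcal O(\alpha^{1/6})+o(1).
\]
The quantity $\alpha$ is bounded. If $(pw-L)/\sqrt L\to\infty$, then $(\E X(w)-L-\sqrt L)/\sqrt w\to\infty$, so $\alpha\to0$ by Chebyshev's inequality. This proves (1).

For (2), it suffices to consider sequences along which $(pw-L)/\sqrt L\to x\in[-\infty,\infty]$. If $x=\infty$, the error is $o(1)$ and $F$ is bounded away from zero. If $x$ is finite, then $g\ge\sqrt L\,\pr(X(w)\le L-\sqrt L)\to\infty$ by Lemma~\ref{l:input}(3). If $x=-\infty$, then $g\ge L-pw\to\infty$. In the last two cases the bounded error is $o(F)$. This proves (2), and the same argument gives (3).\qed

\section{The transition to delay collapse}\label{s:phase}

\begin{proof}[Proof of Theorem \ref{th:phase}]
By Theorem~\ref{th:main}, we need only estimate $g=\E(L-X(w))^+$. Note that $\eps w\to0$ whenever $w=\mathcal O(L)$.

(1) We have $g=L-(p-\eps)w+\E(X(w)-L)^+$. The last term is at most $\operatorname{Var}X(w)/(L-\E X(w))=\mathcal O(1)$.

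(2) Here $\operatorname{Var}X(w)\sim s_p^2L$. So $(L-X(w))/(s_p\sqrt L)$ converges in law to $N-x$, with bounded second moments. The means of the positive parts therefore converge.

(3) First let $y$ be finite, so that the error in Theorem~\ref{th:main} is $o(1)$. Rounding $w$ up or down does not change $y$, and the optimal delay is monotone in $w$. We may thus take $w$ to be an integer. Keeping $L$ fixed, we may also raise the rate of $A$ to $1$ in the definition of $g$, since this changes $g$ by at most $\eps w$. Then $X(w)$ is a sum of $w$ i.i.d. variables with a fixed law. Put
\[
s=\sqrt{(2-p)w},\qquad\zeta=\frac{pw-X(w)}s,\qquad x=\frac{pw-L}s .
\]
Then $g=s\,\E(\zeta-x)^+$, and
\[
s=s_p\sqrt L\,\Bigl(1+\mathcal O\bigl(\sqrt{(\log L)/L}\bigr)\Bigr),\qquad x^2=\log L-2\log\log L+2y+o(1).
\]
The summands have a finite moment generating function. By Cram\'er's moderate deviation theorem \cite[Chapter VIII]{Pet}, $\pr(\zeta>z)/\pr(N>z)\to1$ uniformly for $0\le z\le w^{1/7}$. Moreover, $\E(\zeta-w^{1/7})^+\le\pr(\zeta>w^{1/7})^{1/2}$ is smaller than any power of $1/L$, and the same holds for $N$. Integrating the tails gives
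\[
g\sim s\,\E(N-x)^+\sim\frac{s\,e^{-x^2/2}}{\sqrt{2\pi}\,x^2}\to\frac{s_p}{\sqrt{2\pi}}\,e^{-y}.
\]
The cases $y=\pm\infty$ follow by monotonicity in $w$. For $y=\infty$ we also use the lower bound $(1-p)/p-o(1)$ from Theorem~\ref{th:main}(1). The last assertion of the theorem follows from (3) by passing to subsequences.
\end{proof}

\section{Optimal delay outside heavy traffic}\label{s:exact}

We first solve the stopping problem of a single job. We then show that all jobs can follow their optimal rules together, and finally we imitate the resulting relaxed policy with deletions at arrival times only.

\subsection{The stopping problem}
Fix a job and drop its index. For $k\ge0$, let $T_k=\inf\{t\ge w:Z(t)>k\}$. \emph{Rule $k$} sets $\sigma=T_k-w$ if $T_k<\tau$, and $\sigma=\infty$ otherwise. It deletes the job as soon as the window shows that it will be at depth greater than $k$ when the window ends. Rule $0$ is the rule of $\nob^w$.

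\begin{lem}\label{l:rules}
Under rule $k$, $\lambda\pr(\sigma<\tau)=r_k(w)$ and $\lambda\E(\sigma\wedge\tau)=q_k(w)$. Moreover, $r_k(w)$ decreases strictly to $d$ as $k\to\infty$, and $r_0(w)$ decreases strictly and continuously from $\lambda$ to $d$ as $w$ increases from $0$ to $\infty$.
\end{lem}
\begin{proof}
The reflection principle gives $\lambda\pr(Z(w)=z,\ \tau>w)=m_w(z)$. From depth $z$, the walk exceeds $k$ before hitting $0$ with probability $h_k(z)$, and its value at that time is $\max\{z,k+1\}$. This gives $r_k$. The formula for $q_k$ follows from
\[
\sigma\wedge\tau=T_k\wedge\tau-w\,\ind(T_k<\tau)
\]
and Wald's identity, $\E Z(T_k\wedge\tau)=1+d\,\E(T_k\wedge\tau)$. Finally, $r_k(w)=\lambda\pr(T_k<\tau)$ and $r_0(w)=\lambda\pr(\tau>w)$ both decrease to $\lambda\pr(\tau=\infty)=d$. Strictness and continuity hold because $h_k(1)$ is strictly decreasing in $k$, and $\tau$ has a positive density on $(0,\infty)$.
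\end{proof}

For a price $b>0$, define the loss $\ell(\sigma)=\sigma\wedge\tau+b\,\ind(\sigma<\tau)$.

\begin{lem}\label{l:stop}
There is $b>0$ such that $\lambda\E\ell(\sigma)\ge V(w)+bp$ for every job $j$ and every bounded $\sigma\ge0$ for which $a_j+\sigma+w$ is a stopping time.
\end{lem}
\begin{proof}
If $w\ge\bar w$, take $b=\bar w$. Then $\ell(\sigma)\ge\tau\wedge\bar w$ on every path, and
\begin{equation}\label{eq:offline}
\lambda\E(\tau\wedge\bar w)=q_0(\bar w)+\bar wp .
\end{equation}

If $w<\bar w$, take $K$ from \eqref{eq:mix} and put
\[
v(z)=\frac1d\sum_{i=0}^{z-1}\bigl(\rho^{\,i-K-1}-1\bigr)^+,\qquad\beta=v(K+1),\qquad b=w+\beta .
\]
Then $v(0)=0$, $v\le\beta$, and $v(z)=\beta$ for $z>K$. For $z\ge1$, direct substitution gives
\[
1+\lambda\bigl(v(z+1)-v(z)\bigr)-\mu\bigl(v(z)-v(z-1)\bigr)=\ind(z\ge K+2).
\]
Let $T=\sigma+w$. Checking the cases $T<\tau$, $\sigma<\tau\le T$ and $\tau\le\sigma$ shows that
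\[
\ell(\sigma)\ge T\wedge\tau+\beta\,\ind(T<\tau).
\]
Apply Dynkin's formula to $U(t)=t\wedge\tau+v(Z(t\wedge\tau))$ between $w$ and $T$. We obtain
\begin{equation}\label{eq:dynkin}
\E\ell(\sigma)\ge\E U(w)+\E\int_w^T\ind\bigl(t<\tau,\ Z(t)\ge K+2\bigr)\dd t+\E\bigl[(\beta-v(Z(T)))\,\ind(T<\tau)\bigr].
\end{equation}
The last two terms are nonnegative. The same computation applies to rules $K$ and $K+1$, with $T=T_K$ and $T=T_{K+1}$, because $v$ is bounded and $T_k\wedge\tau$ is integrable. For these rules equality holds and the last two terms vanish. Therefore
\[
\lambda\E U(w)=q_K+br_K=q_{K+1}+br_{K+1}=V(w)+bp.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:exact}(1) and (3)}

\emph{Lower bound.} Take $\pi\in\widetilde\Pi_w$, and let $\sigma_j$ be as in Lemma~\ref{l:stack}. If $\sigma_j\wedge n<\tau_j$, then job $j$ is either deleted by time $a_j+n$ or present for $n$ units of time. Hence
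\[
\frac1m\sum_{j=1}^m\ell_j(\sigma_j\wedge n)\le\frac{1+b/n}m\int_0^{a_m+n}Q(t)\dd t+\frac bm\,D(a_m+n).
\]
The left side is at most $n+b$, and by Lemma~\ref{l:stop} its mean is at least $(V(w)+bp)/\lambda$. Since $a_m/m\to1/\lambda$, the reverse Fatou lemma gives
\[
V(w)+bp\le(1+b/n)\,\bar C(\pi)+bp .
\]
Letting $n\to\infty$ shows that $\bar C(\pi)\ge V(w)$.

\emph{Attainment.} If $w\ge\bar w$, then by Lemma~\ref{l:rules} and the ergodic theorem, $\nob^{\bar w}$ has deletion rate $p$ and delay $V(w)$. It belongs to $\Pi_w$.

If $w<\bar w$, let each job independently follow rule $K+1$ with probability $\xi$, and rule $K$ otherwise. Suppose that job $j$ is deleted at time $t$. Then it stays in the stack through $t+w$, when its depth exceeds $K$. Any job below it has depth greater than $K+1$ at that time, and so is deleted by time $t$ under either rule. Thus the undeleted jobs always form a top segment of the stack. A token that removes a deleted job from the stack therefore finds the queue empty, and each undeleted job is served at $a_j+\tau_j$.

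So the rules define a relaxed policy $\tilde\pi$ under which job $j$ stays for time $\sigma_j\wedge\tau_j$. The pairs $(\sigma_j,\tau_j)$ form a stationary ergodic sequence. By Lemma~\ref{l:rules} and \eqref{eq:mix}, $\tilde\pi$ is feasible and $\bar C(\tilde\pi)\le V(w)$. This proves (1).

\emph{Short windows are strictly worse.} Let $w<\bar w$. Under $\tilde\pi$,
\[
V(w)+\bar wp=\lambda\E\bigl[\sigma\wedge\tau+\bar w\,\ind(\sigma<\tau)\bigr].
\]
The integrand is at least $\tau\wedge\bar w$. It is strictly larger if the job follows rule $K+1$ and the next event is a token that comes more than $\bar w$ later. By \eqref{eq:offline}, $V(w)>q_0(\bar w)=\bar C^*_\infty$. This proves (3).\qed

\subsection{Proof of Theorem \ref{th:exact}(2)}
Only the upper bound for $w<\bar w$ remains. Simulate $\tilde\pi$, with processes $\widetilde Q,\widetilde D,\widetilde I$, and admit a job arriving at $t$ if and only if $Q(t-)<\widetilde Q(t)$. This is a $w$-lookahead policy. By induction $Q\ge\widetilde Q$, so $I\le\widetilde I$. Then $D\le\widetilde D$ by \eqref{eq:flow}, and the policy is feasible.

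Suppose that $Q(t)>\widetilde Q(t)$. Let $[s,t]$ be the longest interval ending at $t$ on which $Q>\widetilde Q$, so that $Q(s-)=\widetilde Q(s-)$. In $[s,t]$ the real queue admits no job, since an admission makes $Q=\widetilde Q$. It also wastes no token there. Hence $Q(t)=\widetilde Q(s-)-S[s,t]$. With $J=X-\widetilde Q=\widetilde D-\widetilde I$, this gives
\begin{equation}\label{eq:gap1}
Q(t)-\widetilde Q(t)=J(t)-J(s-)-A[s,t]\le\widetilde D[s,t].
\end{equation}

We now bound the two values of $J$. The gap opens at $s$ because $\tilde\pi$ deletes the oldest job that was present just before $s$. The depth of that job in the stack is $X(\cdot)-J(s-)$. It was not deleted earlier, so its depth just before $s+w$ is at most $K+1$. Thus
\[
J(s-)\ge X((s+w)-)-K-1 .
\]
Let $u\in[s,t]$ be the last deletion time of $\tilde\pi$ up to $t$. The newest job deleted at $u$ has depth $X(\cdot)-J(u)+1$, and this exceeds $K$ at time $u+w$. Thus
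\[
J(t)\le J(u)\le X(u+w)-K .
\]
Apply Lemma~\ref{l:H} at times increasing to $s$. We obtain
\begin{equation}\label{eq:gap2}
Q(t)-\widetilde Q(t)\le1+X[s+w,u+w]-A[s,t]\le1+H(t)-\frac\mu4(t-s).
\end{equation}

Put $x=(8/\mu)\log(1/p)$ and $y=(4/\mu)(1+3x)$. Use \eqref{eq:gap1} if $t-s\le y$, and \eqref{eq:gap2} otherwise. For all $t$,
\[
Q(t)-\widetilde Q(t)\le\widetilde D[t-y,t]+\sum_{i=1}^3\bigl(H_i(t)-x\bigr)^+ .
\]
By the feasibility of $\tilde\pi$ and the ergodic theorem, the long-run time average of the right side is a.s. at most
\[
py+\frac{24}\mu e^{-\mu x/8}=\frac p\mu\Bigl(28+96\,\frac{\log(1/p)}{1-p}\Bigr)\le124\,\frac{p\log(e/p)}{1-p}.
\]
The last step uses $\log(1/p)\le(1-p)\log(e/p)$.\qed

\begin{remark}[The relaxation is strict]\label{r:strict}
If $0<w<\bar w$ and $K\ge1$, then $\bar C^*_w>V(w)$. Consider the event that the only events in $(a_j,a_j+2w]$ are $K+1$ arrivals in $(a_j+w,a_j+3w/2]$. On it, a policy in $\Pi_w$ has $\sigma_j=0$ or $\sigma_j>w$. For $n>w$, the last two terms of \eqref{eq:dynkin}, applied to $\sigma_j\wedge n$, then sum to at least the probability of this event times $\min\{\beta-v(1),w/2\}>0$. This excess carries through the proof of the lower bound.
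\end{remark}

\section{Concluding remarks and future work}\label{s:end}

In heavy traffic, the optimal delay and the window are tied by $C^*_w+pw\approx L$ until the reserve is nearly gone. Theorem~\ref{th:phase} describes the passage from there to the offline limit.

For fixed $p$ and $pw\le L+\mathcal O(\sqrt L)$, we have not identified the bounded error term in Theorem~\ref{th:main}. Nor do we have an exactly optimal policy in $\Pi_w$ for $0<w<\bar w$. Remark~\ref{r:strict} shows that the wait for the next opportunity to delete has a real cost, so $V(w)$ is not the exact answer in general. Theorems~\ref{th:exact} and~\ref{th:map} are proved for the time average only. It would also be useful to know how errors in the forecast reduce the exchange rate $p$.

\appendix
\section{Additional proofs}

\subsection{Proof of Lemma \ref{l:H}}\label{a:H}
Let $\delta=\mu/4$, and define
\begin{align*}
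H_1(t)&=\sup_{y\ge0}\bigl\{X(t+w-y,t+w]-(d+\delta)y\bigr\},\\
H_2(t)&=\sup_{y\ge0}\bigl\{(d-\delta)y-X(t+w-y,t+w]\bigr\},\\
H_3(t)&=\sup_{y\ge0}\bigl\{(\lambda-\delta)y-A(t-y,t]\bigr\}.
\end{align*}
For $s\le u\le t$, take $y=t-s$ in $H_1$ and $H_3$, and $y=t-u$ in $H_2$. Then
\[
X(s+w,u+w]-A(s,t]\le H(t)+(2\delta-\mu)(t-s)+(\delta-d)(t-u)\le H(t)-\delta(t-s).
\]
Each $H_i(t)$ is the supremum of a L\'evy process with mean $-\delta$ per unit time and jumps of size $\pm1$ at total rate at most $2$. Since $e^z-1-z\le z^2$ for $|z|\le1$, its cumulant at $\eta=\delta/2$ is at most $2\eta^2-\eta\delta=0$. The maximal inequality for nonnegative supermartingales gives $\pr(H_i(t)>x)\le e^{-\eta x}$.\qed

\subsection{Proof of Lemma \ref{l:clock}}\label{a:clock}
For the time average, take $\Gamma_T=1$. For the event average, let $G_n$ be the least $s>0$ such that an event occurs at $t_n+s$ or at $t_n+w+s$, truncated at $1$. The sequence $(G_n)$ is stationary and ergodic. For $x<1$ we have $\pr(G_n\le x\mid\F_{t_n})\le4x$, so $\E(G_n^{-1/2}\mid\F_{t_n})\le5$. The intervals $[t_n,t_n+G_n)$ are disjoint, and $f$ is constant on each. By H\"older's inequality,
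\[
\sum_{t_n\le T}f(t_n)\le\Bigl(\sum_{t_n\le T}G_n^{-1/2}\Bigr)^{2/3}\Bigl(\sum_{t_n\le T}f(t_n)^3G_n\Bigr)^{1/3},
\]
and the last sum is at most $\int_0^{T+1}f^3\dd t$. Take $\Gamma_T=(\lambda+\mu)^{-3/2}\,T^{-1}\sum_{t_n\le T}G_n^{-1/2}$.\qed

\subsection{Proof of Theorem \ref{th:map}}\label{a:map}
Constants may now depend on the laws of $A_1$ and $S$. For the time average, Section~\ref{s:heavy} uses only the following properties of the input: stationarity and ergodicity, Lemma~\ref{l:input}, uniform exponential tails for the $H_i$, and the bound \eqref{eq:rate}. The first is clear. We check the others, using standard facts about Markov additive processes \cite[Chapter XI]{Asm}.

Let $G_0$ and $G_1$ be the matrices of unmarked and marked rates of $A_1$, so that $G_0+G_1$ generates its phase. Let $\psi_A(u)$ be the Perron eigenvalue of $G_0+e^uG_1$, and define $\psi_S$ in the same way. Then
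\[
\psi(u):=\lambda\psi_A(-u)+\psi_S(u)=\lim_{t\to\infty}t^{-1}\log\E e^{-uX(t)} .
\]
This function is convex and analytic, with $\psi(0)=0$ and $\psi'(0)=-d<0$. It tends to infinity, because $\psi_A$ is bounded below and $\psi_S(u)\ge\mu u$. So it has a unique positive root $\theta$, which is continuous in $\lambda\in[1-p/2,1]$.

Let $\Phi_t$ be the pair of phases, and let $\varphi_u$ be the product of the two positive right eigenvectors. Then
\[
\varphi_u(\Phi_t)\,e^{-uX(t)-\psi(u)t}
\]
is a martingale. Take $u=\theta$, start at $T$, and stop when $X$ first reaches $X(T)-k$. After division by its value at $T$, the stopped martingale is bounded, and it tends to zero if that level is never reached. Optional stopping gives Lemma~\ref{l:input}(1). Taking $u=\theta/2$, where $\psi<0$, gives Lemma~\ref{l:input}(2). Part (3) follows from the variance bound and the central limit theorem for each of the fixed processes $A_1$ and $S$.

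The time reversals of $A_1$ and $S$ are Markovian arrival processes with the same rates. Their martingales, for small $|u|$, and the maximal inequality give $\pr(H_i>x)\le\kappa e^{-\gamma x}$. By compactness, all these constants are uniform over $\lambda\in[1-p/2,1]$.

Finally, by Lemma~\ref{l:input}(1), the rate in \eqref{eq:rate} is now at most $\kappa e^{-\theta K}$. This is at most $\eps$ when $K=\lceil L\rceil+K_0$ with a large enough constant $K_0$. The rest of Section~\ref{s:heavy} applies unchanged, with $\E R(0)\in[\gamma,\kappa]$ in place of $(1-p)/p$.\qed

\end{document}
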